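\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\UD}{\dot{\mathcal U}}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\Cups}{\mathrm{Cup}}
\newcommand{\Caps}{\mathrm{Cap}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Lu}{(\!(u^{-1})\!)}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A categorification of the Casimir elements\\ of quantum groups of finite type}
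\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every simple Lie algebra we lift a basis of the center of the quantum group to central bounded complexes over its categorification.
\end{abstract}

\tableofcontents

\section{Introduction}

The universal quantum invariant of a knot, for a simple Lie algebra $\g$, takes values in a completion of the center of the quantum group. The quantum group is categorified by the 2-category $\UD$ of Khovanov--Lauda \cite{KL3} and Rouquier \cite{Rou}. To categorify the invariant inside this 2-category one first has to categorify the center. Since signs appear, the place to look is the homotopy 2-category $Com(\UD)$ of bounded complexes. There centrality should become a natural isomorphism $X\cC\to\cC X$ for every complex $X$.

Beliakova, Khovanov and Lauda \cite{BKL} did this for $\g=\mathfrak{sl}_2$. Its center is generated by the Casimir element
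\[
C_\omega1_n=(q-q^{-1})^2EF1_n+(q^{n-1}+q^{1-n})1_n ,
\]
and they lifted $-C_\omega1_n$ to the complex
\begin{equation}\label{eq:BKL}
\begin{matrix}\E\F\one_n\{2\}\\ \oplus\\ \one_n\{1-n\}\end{matrix}
\xrightarrow{\ \begin{pmatrix}x&\eta\\ y&\eta\end{pmatrix}\ }
\begin{matrix}\E\F\one_n\\ \oplus\\ \E\F\one_n\end{matrix}
\xrightarrow{\ \begin{pmatrix}-y&x\\ \epsilon&-\epsilon\end{pmatrix}\ }
\begin{matrix}\E\F\one_n\{-2\}\\ \oplus\\ \one_n\{n-1\}\end{matrix}
\end{equation}
in cohomological degrees $-1,0,1$. Here $x,y$ are dots on the two strands, $\eta$ is the cup and $\epsilon$ is the cap. Their proof of centrality rests on explicit chain maps and homotopies. Beliakova and Lauda \cite{BL} later studied this complex in the flag 2-representations, and Beliakova and Habiro \cite{BH} categorified the ribbon element of quantum $\mathfrak{sl}_2$. We know of no such construction for any other $\g$. The nearest analogue is Gaitsgory's theory of central sheaves for the affine Hecke category \cite{Ga,El}.

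For general $\g$ the center has a basis of Casimir elements $C_\lambda$, indexed by the dominant weights. Writing down differentials and homotopies by hand is no longer practical. Our starting point is that \eqref{eq:BKL} is a projective resolution. If 1-morphisms are regarded as representable functors, the complex has a single cohomology module. That module is the reduction at $u=0$ of the module generated by two diagrams: the empty diagram, and a cap carrying the series $(u-x)^{-1}$.

This description makes sense for every $\g$ and $\lambda$. One takes all nested caps, and puts $(u^{d_i}-x)^{\mp\lambda_i}$ on each cap of color $i$, with the sign given by its orientation. The module generated by these diagrams is central for formal reasons. It is modeled on the space $\mathrm{ad}(\mathbf U)K_{-2\lambda}$ of Joseph and Letzter \cite{JL}, which contains $C_\lambda$. Resolving it gives the following theorem; the conventions are fixed in Sections \ref{sec:cas} and \ref{sec:U}.

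\begin{thm}\label{thm:main}
Let $\g$ be any simple Lie algebra and $\lambda$ any dominant weight. There are bounded complexes $\cC_\lambda\one_\nu$ over $\UD$, one for each weight $\nu$, with the following properties.
\begin{enumerate}[a)]
\item Each term of $\cC_\lambda\one_\nu$ is a summand of a finite sum of shifts of 1-morphisms $\E_{i_1}\cdots\E_{i_n}\F_{j_n}\cdots\F_{j_1}\one_\nu$ with $\sum_a\alpha_{i_a}=\sum_a\alpha_{j_a}\le\lambda-w_0\lambda$.

\item There are $a_{\lambda\mu}\in\Z[q,q^{-1}]$, independent of $\nu$, such that
\[
[\cC_\lambda\one_\nu]=\Big(C_\lambda+\sum_{\mu<\lambda}a_{\lambda\mu}C_\mu\Big)1_\nu
\]
in the Grothendieck ring. In particular $[\cC_\lambda\one_\nu]=C_\lambda1_\nu$ if $\lambda$ is minuscule.

\item \emph{Commutativity and naturality.} For every bounded complex $X=\one_\mu X\one_\nu$ there is an isomorphism
\[
\kappa_X\colon X\,\cC_\lambda\one_\nu\to\cC_\lambda\one_\mu X
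\]
in $Com(\UD)$. It is natural with respect to all chain maps, and $\kappa_{XY}=(\kappa_XY)\circ(X\kappa_Y)$. Thus $\cC_\lambda$ is an object of the Drinfeld center of $Com(\UD)$.

\item \emph{Indecomposability.} Let $\nu$ range over one coset of the root lattice. Then every degree zero endomorphism of $\cC_\lambda$ in the Drinfeld center is a scalar.

\item For $\g=\mathfrak{sl}_2$ and the fundamental weight $\omega$, the complex $\cC_\omega\one_n$ is homotopy equivalent to \eqref{eq:BKL}, shifted so that its last term is in degree $0$.
\end{enumerate}
\end{thm}

The matrix $(a_{\lambda\mu})$ is unitriangular, and the Drinfeld center is closed under direct sums and both kinds of shift. This gives the following consequence.

\begin{cor}
The classes of the $\cC_\lambda$ form a basis of the center of the quantum group. Every $\Z[q,q^{-1}]$-linear combination of the $C_\lambda$, in particular each $C_\lambda$, is the class of an object of the Drinfeld center of $Com(\UD)$. For $\mathfrak{sl}_m$, the complexes of the fundamental weights lift exactly the generators $C_{\omega_1},\dots,C_{\omega_{m-1}}$ of the center.
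\end{cor}

Parts a) and b) carry the difficulty. Finitely generated projective modules over $\UD$ need not be Noetherian, and there is no general reason for a module to have a finite resolution. We prove a criterion for this in Section \ref{sec:std}, verify it by a residue computation in Section \ref{sec:split}, and deduce a) and b) in Section \ref{sec:class}. Parts d) and e) are proved in Sections \ref{sec:indec} and \ref{sec:sl2}, and part c) in Sections \ref{sec:comm} and \ref{sec:nat}.

Commuting with generating 1-morphisms, naturally up to homotopy, does not by itself imply commuting with all complexes; see Elias and Hogancamp \cite{EH}. Here the question does not arise, because our isomorphisms are strictly natural on the level of modules.

Our tools come from several sources. Standard modules are those of Brundan's theory of graded triangular bases \cite{Br}. Generating functions for bubbles are used as in Brundan--Savage--Webster \cite{BSW}, and intertwiners with generic dots as in Kang--Kashiwara--Kim \cite{KKK}. We do not compute the coefficients $a_{\lambda\mu}$. We also do not treat the symmetry 2-functors of \cite{BKL}, or compare $\kappa_X$ with the chain maps given there.

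\section{Casimir elements and the idempotented form}\label{sec:cas}

Let $\alpha_i$, $i\in I$, be the simple roots of $\g$. Normalize the form so that $(\alpha_i,\alpha_i)=2d_i$, with $d_i=1$ for short roots. We write $P$ for the weight lattice, $Q_+$ for the monoid spanned by the $\alpha_i$, $\rho$ for the half-sum of the positive roots, and $w_0$ for the longest element of the Weyl group $W$. For $\nu\in P$ put $\nu_i=(\nu,\alpha_i)/d_i$. The relation $\mu\le\lambda$ means $\lambda-\mu\in Q_+$, and $V_\lambda$ is the simple module of highest weight $\lambda$.

Let $\mathbf U$ be the simply connected quantum group, with Cartan generators $K_\mu$, $\mu\in P$. Let $\Ud$ be its idempotented form \cite{Lu}. We adjoin a root $q^{1/N}$ such that $(P,P)\subset\frac1N\Z$. A central element of $\Ud$ is a family $z_\nu\in1_\nu\Ud1_\nu$ with $z_\mu x=xz_\nu$ for all $x\in1_\mu\Ud1_\nu$.

Consider the Verma module generated by a vector of weight $\nu$ that is killed by all $F_i$. An element $x\in1_\nu\Ud1_\nu$ acts on this vector by a scalar $\chi_\nu(x)$. The center of $\mathbf U$ has a basis $C_\lambda$, $\lambda$ dominant, characterized by
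\[
\chi_\nu(C_\lambda1_\nu)=\sum_{\mu\in P}\dim V_\lambda(\mu)\,q^{2(\mu,\nu-\rho)}\qquad(\nu\in P);
\]
see \cite{Dr,JL}. We call the $C_\lambda$ Casimir elements.

\begin{lem}\label{lem:HC}
Let $z$ be a central element of $\Ud$ and $\lambda$ a dominant weight. Suppose that
\[
\chi_\nu(z_\nu)=\sum_{\beta\in Q_+}h_\beta\,q^{2(\lambda-\beta,\nu-\rho)}\qquad\text{for all }\nu\in P,
\]
where the sum is finite, $h_\beta\in\Z[q,q^{-1}]$ and $h_0=1$. Then $z=C_\lambda+\sum_{\mu<\lambda}a_\mu C_\mu$ with $a_\mu\in\Z[q,q^{-1}]$.
\end{lem}

\begin{proof}
If $\nu_i\le0$, applying $E_i^{1-\nu_i}$ to the generator of the Verma module gives a nonzero vector of weight $s_i(\nu-\rho)+\rho$ killed by all $F_j$. Hence $\chi_\nu(z_\nu)$ is a $W$-invariant function of $\nu-\rho$. By linear independence of characters, $\sum_\beta h_\beta e^{\lambda-\beta}$ is $W$-invariant. It therefore equals $\mathrm{ch}\,V_\lambda+\sum_{\mu<\lambda}a_\mu\,\mathrm{ch}\,V_\mu$. Now $z$ and $C_\lambda+\sum a_\mu C_\mu$ act in the same way on all finite-dimensional simple modules, and $\Ud$ acts faithfully on their sum.
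\end{proof}

\section{Review of the graphical calculus}

\subsection{The 2-category}\label{sec:U}

Fix an algebraically closed field $\Bbbk$ whose characteristic divides no $d_i$; see also Remark \ref{rem:field}. For $i\ne j$ let $d_{ij}=-(\alpha_i,\alpha_j)/d_i$. Put $Q_{ij}=1$ if $d_{ij}=0$, and $Q_{ij}(x,y)=\pm(x^{d_{ij}}-y^{d_{ji}})$ otherwise, with signs such that $Q_{ij}(x,y)=Q_{ji}(y,x)$. We use the cyclic presentation \cite{BHLW} of the 2-category with these parameters, in which isotopic diagrams are equal. Its Karoubi envelope is $\UD$. We allow grading shifts $\{s\}$ with $s\in\frac1N\Z$. We write $\HOM$ for graded 2-morphism spaces and $\otimes$ for horizontal juxtaposition.

A \emph{word} is a composite of upward strands $\E_i$ and downward strands $\F_i$. For a word $X$, the word $X^*$ is obtained by reversing the order and exchanging $\E_i$ with $\F_i$. It is biadjoint to $X$ up to shift, by means of nested caps $\epsilon_X\colon XX^*\to\one$ and nested cups $\eta_X\colon\one\to XX^*$. A dot of color $i$ has degree $2d_i$. For $\E_\bi=\E_{i_1}\cdots\E_{i_n}$ of content $\alpha=\sum_a\alpha_{i_a}$ and outer region $\nu$,
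\begin{equation}\label{eq:deg}
\deg\epsilon_{\E_\bi}=\deg\eta_{\E_\bi}=\tfrac12(\alpha,\alpha)-(\alpha,\nu).
\end{equation}

The KLR algebra $R_n=\bigoplus_{\mathrm{ht}\,\alpha=n}R_\alpha$ acts on $n$ upward strands. It has idempotents $e_\bi$, dots $x_a$ and crossings $\tau_a$. Define the intertwiner $\varphi_a$ to be $\tau_a$ on strands of different colors and $1-(x_a-x_{a+1})\tau_a$ on strands of equal color. Then $\varphi_ag=s_a(g)\varphi_a$ for every polynomial $g$ in the dots. Moreover $\varphi_a^2e_\bi$ equals $Q_{i_ai_{a+1}}(x_a,x_{a+1})e_\bi$ in the first case and $e_\bi$ in the second. After the nonzero symmetric polynomials in the dots are inverted, each $r\in R_n$ is uniquely a sum $\sum_{w\in S_n}r_w$ with $r_wg=w(g)r_w$ for all $g$.

We use the following known results.

\begin{enumerate}[(R1)]
\item \cite{KL3,We}. The split Grothendieck ring of $\UD$ is the integral form of $\Ud$. Given two words, choose for each matching of their endpoints, compatible with colors and orientations, a diagram without self-crossings or double crossings, and a point on each strand. The diagrams obtained by placing dots at these points form a basis of the $\HOM$ space over $\Pi=\HOM(\one_\nu,\one_\nu)$, placed in the leftmost region $\nu$.

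\item \cite{KL3}. Every word is a summand of a finite sum of shifts of words $\E_\bi\E_\bj^*$.

\item \cite{KL12,Mc}. The algebra $R_\alpha$ is finite over a finitely generated central subalgebra and has finite graded global dimension. Its graded simple modules are finite-dimensional and absolutely irreducible.

\item \cite{KK}. The cyclotomic quotient $R_\alpha^\lambda=R_\alpha/(x_n^{\lambda_{i_n}}e_\bi)$ is finite-dimensional. It vanishes unless $\lambda-\alpha$ is a weight of $V_\lambda$.

\item \cite{KL3,BHLW,We}. Let $b_{i,k}$ be the clockwise $i$-bubble with $k$ dots, fake if $k<0$, and put $b_i(z)=\sum_kb_{i,k}z^{-k-1}$. In the region $\nu$, the bubble $b_{i,k}$ is zero for $k<\nu_i-1$ and a nonzero scalar for $k=\nu_i-1$. The remaining $b_{i,k}$ freely generate $\Pi$. The series $b_i(z)$ to the right of an upward $j$-strand with dot $x$ equals the series to its left times
\[
\zeta_{ij}(z,x)=\begin{cases}(z-x)^2&i=j,\\ Q_{ij}(z,x)^{-1}&i\ne j.\end{cases}
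\]
A right curl on an upward $i$-strand equals $[z^{-1}]\,b_i(z)/(x-z)$, with the bubbles on the right. Here rational functions are expanded at $z=\infty$, and $[z^{-1}]$ denotes the coefficient of $z^{-1}$.
\end{enumerate}

\subsection{Modules and complexes}

A \emph{module} over the hom category $\UD(\nu,\mu)$ is a graded linear contravariant functor from it to graded vector spaces. We write the action on the right. A 1-morphism $X$ is identified with the module $\HOM(-,X)$. Then $\UD(\nu,\mu)$ is the category of finitely generated projective modules, and its bounded homotopy category is a full triangulated subcategory of the derived category of modules. Objects isomorphic to one in this subcategory are called \emph{perfect}. A perfect module has a finite resolution by 1-morphisms of $\UD$, and so has a class in $\Ud$.

Composition with a 1-morphism $Y$ extends to colimit-preserving functors $M\mapsto YM$ and $M\mapsto MY$. For a word $Y$, adjunction gives, up to shift,
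\begin{equation}\label{eq:exact}
(YM)(Z)=M(Y^*Z),\qquad(MY)(Z)=M(ZY^*).
\end{equation}
Hence these functors are exact.

\subsection{Standard modules}\label{sec:std}

Fix $\nu$. Let $T_\alpha$ be the sum of the words $\E_\bi\E_\bj^*\one_\nu$ with $\bi$ and $\bj$ of content $\alpha$. The algebra $D_\alpha=R_\alpha\otimes R_\alpha^{\mathrm{op}}$ acts on it. Let $T_n$ and $D_n$ be the sums over all $\alpha$ of height $n$. By (R2), a module over $\UD(\nu,\nu)$ that vanishes on all $T_n$ is zero.

A \emph{middle} cap or cup joins the last $\E$ to the first $\F$. For $k\le n$, let $\Caps_{k,n}\subset\HOM(T_n,T_k)$ be spanned by elements of $D_n$ followed by $n-k$ nested middle caps. Let $\Cups_{n,k}\subset\HOM(T_k,T_n)$ be spanned by $n-k$ nested middle cups followed by elements of $D_n$. Both families are closed under composition.

\begin{lem}\label{lem:tri}
Composition gives a bijection
\[
\bigoplus_k\Cups_{n,k}\otimes_{D_k}\Caps_{k,m}\otimes\Pi\longrightarrow\HOM(T_m,T_n).
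\]
The bimodules $\Cups_{n,k}$ and $\Caps_{k,n}$ are free over $D_k$. Their parts between contents $\beta\le\alpha$ depend on $\nu$ only through the grading shift $\{-(\alpha-\beta,\nu)\}$.
\end{lem}

\begin{proof}
The algebra $R_n$ is free over $R_k\otimes R_{n-k}$ on shuffles, and elements of $R_{n-k}$ slide around $n-k$ nested cups. So $\Cups_{n,k}$ is spanned over $D_k$ by one diagram for each set of $n-k$ disjoint, colored, dotted arcs joining an $\E$ to an $\F$. These diagrams have no double crossings and no crossings among through strands. The same holds for $\Caps_{k,m}$.

The composites of such a cap diagram, a basis diagram of $D_k$, and such a cup diagram form a basis of the kind described in (R1). This proves bijectivity and freeness. It also shows that the sliding relations are the only relations in these bimodules. They do not involve $\nu$, and the shift comes from \eqref{eq:deg}.
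\end{proof}

Applying the lemma twice shows that the summands with index less than $k$ span the ideal of 2-morphisms factoring through sums of $T_l$ with $l<k$. Let $\overline T_k$ be the quotient of the module $T_k$ by this ideal. For a graded right $D_k$-module $L$, define the \emph{standard module} $\Delta(L)=L\otimes_{D_k}\overline T_k$. Then
\[
\Delta(L)(T_n)=L\otimes_{D_k}\Caps_{k,n}\otimes\Pi\quad\text{for }n\ge k,
\]
and $\Delta(L)(T_n)=0$ for $n<k$. The functor $\Delta$ is exact.

\begin{prop}\label{prop:perf}
Let $L$ be a finite-dimensional graded $D_\alpha$-module. Then $\Delta(L)$ is perfect, and is resolved by summands of sums of shifts of the $T_\beta$ with $\beta\le\alpha$. Moreover
\[
\chi_\nu([\Delta(L)])=q^{-(\alpha,\nu)}h_L,
\]
where $h_L\in\Z[q,q^{-1}]$ is independent of $\nu$, for $L$ graded by $\Z$.
\end{prop}

\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ we have $\Delta(\Bbbk)=\one_\nu$. Let $\alpha\neq0$. By (R3), $L$ has a finite resolution $K_\bullet$ by finitely generated projective $D_\alpha$-modules, each a sum of outer tensor products. Then $\mathcal K=K_\bullet\otimes_{D_\alpha}T_\alpha$ is a bounded complex over $\UD$. Its class lies in $\sum_j\Ud F_j1_\nu$, so $\chi_\nu([\mathcal K])=0$.

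By Lemma \ref{lem:tri}, $\mathcal K$ has a finite filtration with sections $\Delta(K_\bullet\otimes_{D_\alpha}\Cups_{\alpha,\beta})$, $\beta\le\alpha$. Here $\Cups_{\alpha,\beta}$ is the part between contents $\beta$ and $\alpha$. The section with $\beta=\alpha$ resolves $\Delta(L)$. The others have cohomology modules
\[
\Delta\big(\mathrm{Tor}_j^{D_\alpha}(L,\Cups_{\alpha,\beta})\big).
\]
These Tor groups are finite-dimensional, because $\Cups_{\alpha,\beta}$ is finitely generated over the Noetherian ring $D_\alpha$. They depend on $\nu$ only through the shift $\{-(\alpha-\beta,\nu)\}$. All the claims now follow by induction.
\end{proof}

\begin{lem}\label{lem:socle}
Let $L$ be a finite-dimensional graded $D_k$-module. Every nonzero submodule $S\subset\Delta(L)$ has $S(T_k)\neq0$.
\end{lem}

\begin{proof}
It suffices to show that $S(T_n)\ne0$ with $n>k$ implies $S(T_{n-1})\ne0$. Put $V=\Delta(L)(T_n)$. Let $\cO=\Bbbk[x_1,\dots,x_n,y_1,\dots,y_n]$ act on $V$ by dots on the $\E$ and $\F$ strands. For a set $\sigma$ of $n-k$ disjoint arcs joining an $\E$ to an $\F$, let $\fp_\sigma\subset\cO$ be the prime ideal generated by $x_a-y_b$ for the arcs $(a,b)$ and by the variables at all other endpoints. These primes are distinct and of equal dimension, so none contains another.

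Filter $V$ by the number of crossings in the basis of $\Caps_{k,n}$. Dots slide through crossings modulo diagrams with fewer crossings, and they act nilpotently on $L$. Hence $V$ has a finite filtration by $\cO$-submodules in which each section is a direct sum of copies of some $\cO/\fp_\sigma$. The nested middle arcs $\sigma_0$ are the only set without crossings. Their diagrams span an $\cO$-submodule $V_0$, and $\fp_{\sigma_0}$ does not occur in $V/V_0$. All associated primes of $S(T_n)$ are among the $\fp_\sigma$. So $S(T_n)$ contains an element $v$, with fixed colors at its endpoints, whose annihilator is some $\fp_\sigma$.

Let $s$ exchange two adjacent $\E$ endpoints or two adjacent $\F$ endpoints, at least one of which lies on an arc. Let $\varphi$ be the corresponding intertwiner. Then $\varphi^2$ is $1$ or a polynomial $Q_{ij}$ in the two dots. Neither lies in $\fp_\sigma$, since $Q_{ij}(z,0)$, $Q_{ij}(0,z)$ and $Q_{ij}(z,z')$ are nonzero. Therefore $v\varphi$ has annihilator $\fp_{s\sigma}$. After finitely many such steps we may assume $\sigma=\sigma_0$. Then $v$ maps to zero in $V/V_0$, so $v\in V_0$.

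Write $v=\sum_{l\le l_0}v_l\cdot c_l$, where $c_l$ is the middle cap of some color $i$ with $l$ dots, $v_l\in\Delta(L)(T_{n-1})$ and $v_{l_0}\neq0$. Act on $v$ by the middle cup with $K$ dots, and slide the resulting bubbles to the left. By (R5), a bubble with $j$ dots becomes a nonzero multiple of $b_{i,j+e}$, plus terms involving only $b_{i,j'}$ with $j'<j+e$. The integer $e$ depends only on the colors. For large $K$, the variable $b_{i,l_0+K+e}$ occurs in none of the $v_l$. Its coefficient in the result is then a nonzero multiple of $v_{l_0}$. Hence $S(T_{n-1})\ne0$.
\end{proof}

\begin{prop}\label{prop:flag}
Let $M$ be a module over $\UD(\nu,\nu)$. Suppose there are graded subspaces $M^0_n$ with $M(T_n)=M_n^0\otimes\Pi$ and $M_k^0\,\Caps_{k,n}\subset M_n^0$ for all $k\le n$. Put
\[
L_n=M_n^0/M_{n-1}^0\Caps_{n-1,n},
\]
and suppose that $\bigoplus_nL_n$ is finite-dimensional. Then $M$ has a finite filtration with sections $\Delta(L_n)$. In particular $M$ is perfect.
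\end{prop}

\begin{proof}
Let $k$ be minimal with $M(T_k)\ne0$, so that $M_k^0=L_k$. The action of $M$ gives a map $\Delta(L_k)\to M$, which is bijective on $T_k$. By Lemma \ref{lem:socle} it is injective. Its image on $T_n$ is $(L_k\Caps_{k,n})\otimes\Pi$. So its cokernel satisfies the same hypotheses, with $L_k$ replaced by $0$ and the other $L_n$ unchanged. A module with all $L_n=0$ is zero, so induction gives the filtration. Perfectness follows from Proposition \ref{prop:perf}.
\end{proof}

\section{The Casimir complexes}

\subsection{The Casimir module}

Fix a dominant weight $\lambda$ and a variable $u$ of degree $2$. Put
\[
f_i(x)=(u^{d_i}-x)^{\lambda_i}.
\]
For a 1-morphism $Y$, let $\widehat Y$ be the module $Z\mapsto\HOM(Z,Y)\Lu$. Throughout, $\Lu$ denotes finite sums of homogeneous Laurent series.

For a word $Y$, define $\theta_Y\in\HOM(Y,Y)\Lu$ by placing $f_i(x)^{-1}$ on each strand $\E_i$ and $f_i(x)$ on each strand $\F_i$. It is invertible, and $\theta_{YY'}=\theta_Y\otimes\theta_{Y'}$. If $Y=\one_\mu Y\one_\nu$, its degree is $-2(\lambda,\mu-\nu)$.

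The family $\theta$ commutes with all 2-morphisms. For dots this is clear. For cups and caps it holds because the two factors on the arc cancel. For upward crossings it holds because
\[
f=\sum_\bi\prod_af_{i_a}(x_a)\,e_\bi
\]
is central in $R_n[u]$. So $\theta$ extends to all 1-morphisms of $\UD$.

\begin{defn}
For each word $X$ with leftmost region $\nu$, let
\[
m_X=\epsilon_X\circ(\theta_X\otimes1_{X^*})\in\widehat\one_\nu(XX^*).
\]
Let $M_\nu\subset\widehat\one_\nu$ be the submodule generated by all $u^km_X$, $k\ge0$, and put $\overline M_\nu=M_\nu/uM_\nu$. The \emph{Casimir module} is
\[
\mathsf C_\nu=\overline M_\nu\{2(\lambda,\nu-\rho)\}.
\]
\end{defn}

The fractional part of this shift is constant on each coset of the root lattice.

\subsection{Commutativity}\label{sec:comm}

\begin{prop}\label{prop:comm}
For every 1-morphism $Y=\one_\mu Y\one_\nu$ of $\UD$, composition with $\theta_Y$ induces a degree zero isomorphism $\kappa_Y\colon Y\mathsf C_\nu\to\mathsf C_\mu Y$. It is natural in $Y$, and $\kappa_{YY'}=(\kappa_YY')\circ(Y\kappa_{Y'})$.
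\end{prop}

\begin{proof}
We may assume that $Y$ is a word. By \eqref{eq:exact}, $Y\widehat\one_\nu=\widehat Y=\widehat\one_\mu Y$. By exactness, $YM_\nu$ and $M_\mu Y$ are the submodules of $\widehat Y$ generated over $\Bbbk[u]$ by the elements $1_Y\otimes m_X$ and $m_X\otimes1_Y$, respectively. Straightening a zigzag gives
\begin{align*}
\theta_Y\circ(1_Y\otimes m_X)&=(m_{YX}\otimes1_Y)\circ(1_{YXX^*}\otimes\eta_{Y^*}),\\
\theta_Y^{-1}\circ(m_X\otimes1_Y)&=(1_Y\otimes m_{Y^*X})\circ(\eta_Y\otimes1_{XX^*Y}).
\end{align*}
So $\theta_Y$ maps $YM_\nu$ isomorphically onto $M_\mu Y$. It is $\Bbbk[u]$-linear and descends modulo $u$. Its degree is cancelled by the shifts in $\mathsf C_\nu$ and $\mathsf C_\mu$. Naturality and the product rule are inherited from $\theta$.
\end{proof}

\subsection{Separating the bubbles}\label{sec:split}

We now show that the Casimir module has the form required in Proposition \ref{prop:flag}.

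By (R1), the map $r\mapsto\epsilon\circ(r\otimes1)$ identifies $R_n\otimes\Pi$ with $\HOM(T_n,\one_\nu)$, with the shifts \eqref{eq:deg}. Under this identification $D_n$ acts by left and right multiplication. A middle cap acts by adding a strand on the right. The middle cup of color $i$ acts by the right partial trace $t_i$, which closes the last strand if both its ends have color $i$ and is zero otherwise. Put $t=\sum_it_i$ and
\[
G_n=f^{-1}R_n[u]\subset\widehat\one_\nu(T_n).
\]

The module $M_\nu$ is generated by the $G_n$. Indeed, by (R2) and the naturality of $\theta$, we only need the generators $m_X$ with $X=\E_\bi\E_\bj^*$. Such a generator is $m_{\E_\bi}$ composed with a 2-morphism that is polynomial in $u$. Lemma \ref{lem:tri} therefore gives
\begin{equation}\label{eq:span}
M_\nu(T_n)=\sum_{k\le n}\ \sum_{s\ge0}\Pi\cdot t^s(G_{k+s})\,\Caps_{k,n}.
\end{equation}

\paragraph{The partial trace as a residue.}
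Let $e_i\in R_{n+1}$ be the idempotent that gives the last strand color $i$. For $r\in R_{n+1}$, let $p_i(r)$ be the sum of the components $(e_ire_i)_w$ over $w\in S_n$, with $x_{n+1}$ renamed $z$. Put
\[
\Phi_i(r)=p_i(r)\sum_\bj\prod_{a\le n}\zeta_{ij_a}(z,x_a)\,e_\bj .
\]
The space $e_iR_{n+1}e_i$ is spanned by elements $ax_{n+1}^k$ and $a\tau_na'$, where $a,a'\in R_n$ and $\tau_n$ crosses two $i$-strands. On these $p_i$ takes the values $az^k$ and $a(x_n-z)^{-1}a'$. So (R5) says that
\begin{equation}\label{eq:trace}
t_i(r)=[z^{-1}]\,b_i(z)\Phi_i(r)\qquad(r\in R_{n+1}).
\end{equation}

Let $R_n^\circ\subset R_n\Lu$ be obtained from $R_n[u^{\pm1}]$ by inverting the central elements $\sum_\bi\prod_ag_{i_a}(x_a)e_\bi$, where each $g_i(x)$ is a product of factors $cu^{d_i}-x$ with $c\in\Bbbk^\times$. It contains $G_n$. The map $\Phi_i$ extends to $R^\circ_{n+1}$. Its values are polynomials in $z$ over $R_n^\circ$, divided by some $g_i(z)$ and by the central element $\sum_\bj\prod_{j_a\ne i}Q_{ij_a}(z,x_a)e_\bj$. The latter becomes invertible in $R_n^\circ$ at $z=cu^{d_i}$.

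Let $B$ be the polynomial ring on variables $b^c_{i,l}$, for $i\in I$, $c\in\Bbbk^\times$ and $l\ge0$. Map $b^c_{i,l}$ to the $l$-th Taylor coefficient of $b_i(z)$ at $z=cu^{d_i}$, which lies in $\Pi\Lu$. This element has degree $-2ld_i-2(\alpha_i,\nu)$. Give $B$ a second grading, by $Q_+$, in which $b^c_{i,l}$ has weight $\alpha_i$.

\begin{lem}\label{lem:indep}
The map $R_n^\circ\otimes B\otimes\Pi\to\widehat\one_\nu(T_n)$ is injective.
\end{lem}

\begin{proof}
After clearing denominators and choosing a basis of $R_n$, it is enough to treat $B\otimes\Pi[u]\to\Pi\Lu$. Let $h$ be a homogeneous element of the kernel. Specialize the generators of $\Pi$ to scalars, almost all zero, and set $u=1$. The $b_i(z)$ become Laurent polynomials. By Hermite interpolation we can prescribe arbitrarily any finite set of the generators $b_{i,k}$, together with any finite set of Taylor coefficients at nonzero points. So $h|_{u=1}$ vanishes at all points. Since $h$ is homogeneous, $h=0$.
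\end{proof}

For $r\in R_{n+1}^\circ$ define
\begin{align*}
t_i^{(k)}(r)&=\text{the coefficient of $z^k$ in the expansion of $\Phi_i(r)$ at $z=\infty$},\\
\res_i(r)&=\sum_{c\in\Bbbk^\times}\mathop{\mathrm{Res}}_{z=cu^{d_i}}\Big(\sum_lb^c_{i,l}(z-cu^{d_i})^l\Big)\Phi_i(r).
\end{align*}
These lie in $R_n^\circ$ and $R_n^\circ\otimes B$, respectively. Extend both maps linearly over $B\otimes\Pi$, and put $\res=\sum_i\res_i$. They are $R_n^\circ$-bimodule maps, and their definitions do not involve $\nu$.

\begin{lem}\label{lem:res}
On $R_{n+1}^\circ\otimes B\otimes\Pi$ we have $t_i=\sum_kb_{i,k}\,t_i^{(k)}-\res_i$. The sum is finite on each element.
\end{lem}

\begin{proof}
By linearity and partial fractions in $x_{n+1}$, it suffices to consider $r_0\in e_iR_{n+1}e_i$ and $r=(v-x_{n+1})^{-l-1}r_0$ with $v=cu^{d_i}$. For $r_0$ the claim is \eqref{eq:trace}.

Put $h(z)=b_i(z)\Phi_i(r_0)$, and split it as $h_{\ge0}+h_{<0}$ according to the powers of $z$. Let $l=0$. The trace $t_i(r)$ is computed by expanding $(v-x_{n+1})^{-1}$ in powers of $v^{-1}$, which gives $h_{<0}(v)$. The sum $\sum_kb_{i,k}t_i^{(k)}(r)$ is computed by expanding $(v-z)^{-1}$ in powers of $z^{-1}$, which gives $-h_{\ge0}(v)$. Their difference is $h(v)=-\res_i(r)$. The case $l>0$ follows by taking divided derivatives in $v$.
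\end{proof}

\begin{lem}\label{lem:exch}
Put $N_n^s=\res^s(G_{n+s})\subset R_n^\circ\otimes B$. Then $t_i^{(k)}(N_{n+1}^s)\subset N_n^s$.
\end{lem}

\begin{proof}
Each $N_n^s$ is an $R_n[u]$-bimodule. For $s=0$ the claim holds because, for $r\in R_{n+1}[u]$, the expansion of $f_i(z)^{-1}\Phi_i(r)$ at $z=\infty$ has coefficients in $R_n[u]$.

Let $s>0$, and let $r\in N_{n+2}^{s-1}$ have last two colors $(i,j)$ at both ends. Put $\varphi=\varphi_{n+1}$. Let $\xi(z,w)=Q_{ij}(z,w)$ if $i\ne j$, and $\xi=1$ if $i=j$. Write $\Phi^z$, $\Phi^w$ to indicate the name of the new variable. Applying $\Phi$ twice keeps only those components of $r$ that commute with both $x_{n+1}$ and $x_{n+2}$. On these components, $r\mapsto\varphi r\varphi$ exchanges the two variables and multiplies by $\xi$. Since $\zeta_{ij}(z,w)=\zeta_{ji}(w,z)$, we get an identity of rational functions
\[
\Phi_i^z\Phi_j^w(r)=\xi(z,w)^{-1}\,\Phi_j^w\Phi_i^z(\varphi r\varphi).
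\]
Each factor in the denominators is either independent of $z$, or a polynomial whose leading coefficient in $z$ is a nonzero scalar. Hence expansion at $z=\infty$ commutes with expansion at $w=cu^{d_j}$.

Multiply the identity by the Taylor series of $b_j(w)$, take the residues at the points $w=cu^{d_j}$, and take the coefficient of $z^k$. On the left we get $t_i^{(k)}\res_j(r)$. On the right we expand in $z$ first. As $\xi^{-1}\in\Bbbk[w](\!(z^{-1})\!)$, we get a finite linear combination of elements
\[
\res_j\big(x_{n+1}^l\,t_i^{(k')}(\varphi r\varphi)\big).
\]
Now $\varphi r\varphi\in N_{n+2}^{s-1}$, so $t_i^{(k')}(\varphi r\varphi)\in N_{n+1}^{s-1}$ by induction. These elements therefore lie in $N_n^s$.
\end{proof}

\begin{prop}\label{prop:split}
There are graded $\Bbbk[u]$-modules $M^0_{\alpha,\gamma}$, for $\alpha,\gamma\in Q_+$, with $M^0_{0,0}=\Bbbk[u]$ and
\[
M_\nu(T_\alpha)=\bigoplus_\gamma M^0_{\alpha,\gamma}\{-(\alpha+2\gamma,\nu)\}\otimes\Pi .
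\]
For each $\gamma$, the space $\bigoplus_\alpha M^0_{\alpha,\gamma}$ is stable under all $\Caps_{k,n}$. These spaces and this action do not depend on $\nu$.
\end{prop}

\begin{proof}
Lemmas \ref{lem:res} and \ref{lem:exch} give $t(r)\in-\res(r)+\Pi N_n^s$ for $r\in N_{n+1}^s$. By induction on $s$,
\[
t^s(g)\in(-1)^s\res^s(g)+\sum_{s'<s}\Pi N_n^{s'}\qquad(g\in G_{n+s}).
\]
Hence $\sum_s\Pi\,t^s(G_{n+s})=\sum_s\Pi N_n^s$. Put
\[
M_n^0=\sum_{k\le n}\sum_{s\ge0}N_k^s\,\Caps_{k,n}\subset R_n^\circ\otimes B .
\]
By \eqref{eq:span} and Lemma \ref{lem:indep}, $M_\nu(T_n)=M_n^0\otimes\Pi$. The space $M_n^0$ is graded by the content $\alpha$ and by the weight $\gamma$ in $B$, because the colors of the closed strands can be fixed by idempotents. Its definition does not involve $\nu$. Its degrees depend on $\nu$ through \eqref{eq:deg} and the degrees of the $b^c_{i,l}$, which gives the stated shift. Finally $M^0_{0,0}=G_0=\Bbbk[u]$.
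\end{proof}

\begin{rem}\label{rem:field}
If $\g$ is simply laced, only $c=1$ is needed, and Lemma \ref{lem:indep} can be checked after extending scalars. In that case Theorem \ref{thm:main} holds over an arbitrary field.
\end{rem}

\subsection{The complex and its class}\label{sec:class}

Let $L_{\alpha,\gamma}$ be the quotient of $M^0_{\alpha,\gamma}$ by $uM^0_{\alpha,\gamma}$ and by the images of the caps from smaller contents. It is a graded $D_\alpha$-module independent of $\nu$, and $L_{0,0}=\Bbbk$.

\begin{lem}\label{lem:finite}
The space $\bigoplus_{\alpha,\gamma}L_{\alpha,\gamma}$ is finite-dimensional, and $L_{\alpha,\gamma}=0$ unless $\alpha\le\lambda-w_0\lambda$.
\end{lem}

\begin{proof}
Adding an $i$-strand to an element of $G_{k-1}$ gives $f^{-1}$ times a multiple of $f_i(x_k)$. Thus $G_{k-1}\Caps_{k-1,k}=f^{-1}J$, where $J\subset R_k[u]$ is the two-sided ideal generated by the $f_i(x_k)e_i$. Consequently
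\begin{equation}\label{eq:cyc}
G_k/(uG_k+G_{k-1}\Caps_{k-1,k})\cong\bigoplus_{\mathrm{ht}\,\beta=k}R_\beta^\lambda .
\end{equation}
Choose a graded subspace $G_k'\subset G_k$, compatible with contents, that maps isomorphically onto this quotient. By (R4), $\bigoplus_kG_k'$ is finite-dimensional and involves only contents $\beta\le\lambda-w_0\lambda$.

Let $\overline M{}^k\subset\overline M_\nu$ be generated by the images of $G_0,\dots,G_k$. Modulo $\overline M{}^{k-1}$, the spaces $G_k$ and $G_k'$ have the same image. By Lemma \ref{lem:tri}, $\overline M{}^k(T_n)$ is therefore contained in
\[
\overline M{}^{k-1}(T_n)+\Pi\,t^{k-n}(G_k')+\overline M_\nu(T_{n-1})\Caps_{n-1,n},
\]
where the middle term is omitted if $k<n$. So $\overline M_\nu(T_n)/\overline M_\nu(T_{n-1})\Caps_{n-1,n}$ is spanned over $\Pi$ by the images of $t^{k-n}(G_k')$, $k\ge n$. By Proposition \ref{prop:split}, this quotient is, up to shifts, the sum of the $L_{\alpha,\gamma}\otimes\Pi$ with $\mathrm{ht}\,\alpha=n$. Both claims follow.
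\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} a), b)]
By Proposition \ref{prop:split} and Lemma \ref{lem:finite}, Proposition \ref{prop:flag} applies to $\overline M_\nu$. So $\mathsf C_\nu$ has a finite filtration with sections
\[
\Delta(L_{\alpha,\gamma})\{2(\lambda,\nu-\rho)-(\alpha+2\gamma,\nu)\},\qquad\alpha\le\lambda-w_0\lambda .
\]
By Proposition \ref{prop:perf} it has a finite resolution with terms as in a). We define $\cC_\lambda\one_\nu$ to be this resolution.

Proposition \ref{prop:comm} and exactness of composition show that the classes $[\cC_\lambda\one_\nu]$ form a central element of $\Ud$. By Proposition \ref{prop:perf},
\[
\chi_\nu([\cC_\lambda\one_\nu])=q^{2(\lambda,\nu-\rho)}\sum_{\alpha,\gamma}q^{-2(\alpha+\gamma,\nu)}h_{L_{\alpha,\gamma}} .
\]
The only term with $\alpha+\gamma=0$ has $h_{L_{0,0}}=1$. Lemma \ref{lem:HC} now gives b). A minuscule weight has no dominant weights below it.
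\end{proof}

\subsection{Indecomposability}\label{sec:indec}

\begin{proof}[Proof of Theorem \ref{thm:main} d)]
The maps $\kappa_X$ for complexes will be induced by those of Proposition \ref{prop:comm}; see Section \ref{sec:nat}. So an endomorphism in the Drinfeld center gives degree zero endomorphisms $\psi_\nu$ of the modules $\overline M_\nu$ that commute with the $\kappa_Y$. It is determined by them.

By Proposition \ref{prop:split},
\[
\overline M_\nu(\one_\nu)=\bigoplus_\gamma L_{0,\gamma}\{-2(\gamma,\nu)\}\otimes\Pi ,
\]
a free $\Pi$-module. Choose $\mu$ in the coset with all $\mu_i$ very negative. The degree zero part of $\overline M_\mu(\one_\mu)$ is then spanned by $m_{\one_\mu}$. After subtracting a scalar we may assume $\psi(m_{\one_\mu})=0$.

For any $\mu$ and any word $Y=\one_\nu Y\one_\mu$, the element $m_Y$ is the composite
\[
YY^*\xrightarrow{\ Ym_{\one_\mu}Y^*\ }Y\overline M_\mu Y^*\xrightarrow{\ \kappa_YY^*\ }\overline M_\nu YY^*\xrightarrow{\ \overline M_\nu\epsilon_Y\ }\overline M_\nu .
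\]
So $\psi(m_{\one_\mu})=0$ implies $\psi(m_Y)=0$. Take $Y=\E_i$ or $\F_i$, and close $m_Y$ by a cup with many dots. Modulo $u$, the result is a nonzero bubble times $m_{\one_\nu}$. By freeness, $\psi(m_{\one_\nu})=0$ for $\nu=\mu\pm\alpha_i$, and hence for all $\nu$ in the coset. Then $\psi$ kills every generator $m_Y$, so $\psi=0$.
\end{proof}

\subsection{The case of $\mathfrak{sl}_2$}\label{sec:sl2}

\begin{proof}[Proof of Theorem \ref{thm:main} e)]
Here $R^\omega_{k\alpha}=0$ for $k\ge2$. By \eqref{eq:cyc}, the module $\mathsf C_n$ is generated by $m_\E$ and $m_\one$, of degrees $-2$ and $n-1$. Since $m_\E\cdot(u-x)=m_\one\cdot\epsilon$, in $\mathsf C_n$ we have
\[
m_\E\cdot x=m_\E\cdot y=-m_\one\cdot\epsilon .
\]
So $(m_\E,-m_\one)$ defines a surjection from the cokernel of the last map in \eqref{eq:BKL} onto $\mathsf C_n$.

We claim that \eqref{eq:BKL} is exact in degrees $-1$ and $0$. By Lemma \ref{lem:tri}, $\E\F\one_n$ has the submodule $\Bbbk[x]\otimes\one_n$ generated by the dotted cups, with quotient $\Delta(\Bbbk[x,y])$. These submodules and the two copies of $\one_n$ form a subcomplex. The quotient complex is $\Delta$ of the Koszul complex of $x,y$, which is exact in degrees $-1$ and $0$. On the subcomplex the differentials are
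\[
(a,s)\mapsto(xa+s,\,xa+s),\qquad(b,c)\mapsto\big(x(c-b),\,\epsilon(b-c)\big).
\]
The first is an isomorphism onto the diagonal, and the diagonal is the kernel of the second. This proves the claim.

Thus the cokernel is perfect with class $C_\omega1_n$, which by b) is also the class of $\mathsf C_n$. The two modules have the same graded dimensions, finite in each degree, on every word. The surjection is therefore an isomorphism, and \eqref{eq:BKL} is a projective resolution of $\mathsf C_n$.
\end{proof}

\section{Naturality of the Casimir complexes}\label{sec:nat}

It remains to pass from 1-morphisms of $\UD$ to arbitrary complexes.

\begin{proof}[Proof of Theorem \ref{thm:main} c)]
Let $X=\one_\mu X\one_\nu$ be a bounded complex over $\UD$. The isomorphisms of Proposition \ref{prop:comm} commute with all 2-morphisms. Applied term by term, they give an isomorphism of complexes of modules $X\mathsf C_\nu\to\mathsf C_\mu X$. It commutes with all chain maps. It satisfies the product rule for composites of complexes, with no signs, because $\mathsf C$ sits in cohomological degree zero.

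Composition with a 1-morphism is exact, so composition with a bounded complex preserves quasi-isomorphisms. The augmentations $\cC_\lambda\one_\nu\to\mathsf C_\nu$ therefore give isomorphisms in the derived category of modules
\[
X\,\cC_\lambda\one_\nu\xrightarrow{\ \sim\ }X\mathsf C_\nu\xrightarrow{\ \sim\ }\mathsf C_\mu X\xleftarrow{\ \sim\ }\cC_\lambda\one_\mu X .
\]
The two outer terms are bounded complexes of projective modules. So the composite comes from a unique isomorphism $\kappa_X$ in $Com(\UD)$.

All three arrows are natural in $X$. The augmentations also identify $X\cC_\lambda Y$ with $X\mathsf CY$, compatibly with composition on both sides. Hence the naturality squares and the identity $\kappa_{XY}=(\kappa_XY)\circ(X\kappa_Y)$ hold in the derived category. They hold in $Com(\UD)$ because it is a full subcategory. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

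\end{document}
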